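\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kl}{\mathrm{Kl}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Non-vanishing with root number in a short arc]{Non-vanishing of Dirichlet $L$-functions at the central point with root number in a short arc}
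\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be a large prime and let $\eta<1/10$. Among the primitive characters modulo $q$ whose root number lies in any given arc of length $q^{-\eta}$, we show that a proportion at least $\frac{1-10\eta}{3-10\eta}-o(1)$ satisfy $L(1/2,\chi)\neq0$. A positive proportion was previously known for $\eta<1/480$, with the value $1/25$ for fixed arcs. We also obtain the proportion $1/3$ in fixed arcs for every large modulus $q\not\equiv2\pmod4$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The $L$-function of a primitive Dirichlet character $\chi$ is expected never to vanish at $s=1/2$. Balasubramanian and Murty \cite{BM92} confirmed this for a positive proportion of the characters to a large prime modulus $q$. Iwaniec and Sarnak \cite{IS99} reached the proportion $1/3$ for general $q$, and Michel and VanderKam \cite{MV00} obtained the same value with a shorter mollifier made of two pieces. More recent work gives $5/13$ for primes (Khan, Mili\'cevi\'c and Ngo \cite{KMN22}) and $3/8$ in general (Durkan and Pearce-Crump \cite{DP26}).

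Fix $\kappa\in\{0,1\}$. For $q\not\equiv2\pmod 4$, let $\cF$ be the set of primitive characters modulo $q$ with $\chi(-1)=(-1)^\kappa$. Each $\chi\in\cF$ has a root number
\[
\epsilon_\chi=\frac{\tau(\chi)}{i^\kappa\sqrt q}=e(\theta_\chi),\qquad \theta_\chi\in\R/\Z,
\]
where $\tau(\chi)$ is the Gauss sum. For prime $q$, Deligne's bound for hyper-Kloosterman sums implies that the angles $\theta_\chi$ equidistribute, even in arcs of length $q^{-\eta}$ with $\eta<1/4$. One can therefore ask for non-vanishing among the characters whose angle lies in a given arc $I$.

Angular restrictions on central values were studied in \cite{Hou16} and \cite{BFKMMS23}. For prime $q$ and fixed $I$, Berta and zur Verth \cite{BzV26} proved that $L(1/2,\chi^a)L(1/2,\chi^b)\ne0$ for a positive proportion of the $\chi$ with $\theta_\chi\in I$. Earnst \cite{Ear26} treated shrinking arcs. For prime $q$, even characters, and arcs of length $|I|\gg q^{-\eta}$ with $\eta<1/480$, he obtained the proportion $\frac1{25}-\frac{96}{5}\eta$. We enlarge both the range and the proportion, and we remove the assumption that $q$ is prime.

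\subsection{Statement of Results}
For an arc $I\subset\R/\Z$ and $\delta>0$, put
\[
N(q,I,\delta)=\#\left\{\chi\in\cF:\ \theta_\chi\in I,\ |L(1/2,\chi)|>\delta(\log q)^{-1/2}\right\}.
\]

\begin{thm}\label{thm:prime}
Let $0\le\eta<1/10$ and $C,\delta>0$. If the prime $q$ is large in terms of $\eta$, $C$ and $\delta$, then every arc with $|I|\ge Cq^{-\eta}$ satisfies
\[
\frac{N(q,I,\delta)}{|I|\,|\cF|}\ge\frac{1-10\eta}{3-10\eta}-3\delta .
\]
\end{thm}

Let $\omega(q)$ be the number of distinct prime factors of $q$.

\begin{thm}\label{thm:general}
For each $\delta>0$ there is $\eta>0$ such that, for all sufficiently large $q\not\equiv2\pmod4$, every arc with $|I|\ge q^{-\eta/\omega(q)}$ satisfies
\[
\frac{N(q,I,\delta)}{|I|\,|\cF|}\ge\frac13-3\delta .
\]
\end{thm}

As $\omega(q)=o(\log q)$, this covers every fixed arc. For prime moduli we can shorten the arcs further by discarding a few of them.

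\begin{thm}\label{thm:almost}
Let $0<\eta<1/6$ and $\delta>0$. Let $q\to\infty$ through primes, and let $|I|\ge q^{-\eta}$. For all $x\in\R/\Z$ outside a set of measure $o(1)$,
\[
\frac{N(q,I+x,\delta)}{|I|\,|\cF|}\ge\frac{1-6\eta}{3-6\eta}-3\delta .
\]
\end{thm}

\begin{rmk}\label{rmk:count}
In all three theorems the arc contains $(1+o(1))|I||\cF|$ of the angles, so the left sides are asymptotically proportions. The fraction $\frac{1-10\eta}{3-10\eta}$ exceeds $0.328$ throughout the range $\eta<1/480$ of \cite{Ear26}. Also, our lower bound for $|L(1/2,\chi)|$ does not decrease with $|I|$, as it does there.
\end{rmk}

These results come from mollified moments twisted by powers of $\epsilon_\chi$. Let $\varphi^*(q)$ be the number of primitive characters modulo $q$, and write
\[
\E[\cX]=\frac{2}{\varphi^*(q)}\sum_{\chi\in\cF}\cX(\chi),\qquad L=L(1/2,\chi).
\]
For $T=q^\alpha$ we use the mollifier
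\begin{equation}\label{eq:mollifier}
M=M(\chi)=\sum_{m}\frac{y_m\chi(m)}{\sqrt m},\qquad y_m=\mu(m)\frac{\log(T/m)}{\log T}\quad\text{if } m\le T,\ (m,q)=1,
\end{equation}
with $y_m=0$ for other $m$.

\begin{thm}\label{thm:mollified}
Fix $0<\alpha<1/4$. As $q\to\infty$ with $q\not\equiv2\pmod4$,
\[
\E[LM]=1+o(1),\qquad \E[(LM)^2]=1+o(1),\qquad \E[|LM|^2]=1+\frac1\alpha+o(1),\qquad \E[|M|^2]\le\log q.
\]
Let $\cX$ be any of $1$, $|M|^2$, $LM$, $(LM)^2$, $|LM|^2$, and fix $\beta>0$. Then
\[
\sum_{1\le|k|\le K}\left|\E[\epsilon_\chi^k\cX]\right|^{\nu}=o(1)
\]
in each of the following cases:
\begin{enumerate}
\item[(a)] $\nu=1$, $q$ is prime, $K=\lfloor q^\beta\rfloor$ and $5\beta+2\alpha<1/2$;
\item[(b)] $\nu=1$, $K=\lfloor q^{\beta/\omega(q)}\rfloor$ and $200\beta\le\min(\frac12-2\alpha,\frac1{40})$;
\item[(c)] $\nu=2$, $q$ is prime, $K=\lfloor q^\beta\rfloor$ and $3\beta+2\alpha<1/2$.
\end{enumerate}
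\end{thm}

The main work is a bound for weighted second moments. By a \emph{twist of length $Z\ge1$} we mean a function
\[
R(\chi)=\sum_{\substack{m_1m_2\le Z\\(m_1m_2,q)=1}}\frac{r(m_1,m_2)\chi(m_1)\ol\chi(m_2)}{\sqrt{m_1m_2}},\qquad |r(m_1,m_2)|\le1 .
\]
We put $r=0$ outside the range of summation, and we define $\cB(R,k)=\E[\epsilon_\chi^kR\,|L|^2]$.

\begin{thm}\label{thm:weighted}
Let $R$ be a twist of length $Z$, and let $\eps>0$.
\begin{enumerate}
\item[(i)] If $q$ is prime, $K\geq2$ and $K^3Z\le\sqrt q$, then
\[
\sum_{2\le|k|\le K}|\cB(R,k)|^2\ll_\eps q^\eps\left(\frac{K^3Z}{\sqrt q}\right)^{1/2}.
\]
\item[(ii)] If $q\not\equiv2\pmod4$, $0<\sigma\le1/40$, $Z\le q^{1/2-\sigma}$ and $|k|\ge2$, then
\[
\cB(R,k)\ll_{\sigma,\eps}|k|^{6\omega(q)}q^{-\sigma/28+\eps}.
\]
\end{enumerate}
\end{thm}

\subsection{Remarks}
For $R=1$ and $2\le|k|\le q^{1/6}$, part (i) gives $\cB(1,k)\ll|k|^{3/4}q^{-1/8+\eps}$. The corresponding bound in \cite{Ear26} is $|k|^{18}q^{-1/24+\eps}$. The bounds in \cite{BzV26} rest on \cite{FKMS25} and are not explicit in $k$.

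As in those papers, we expand the condition $\theta_\chi\in I$ in powers of the root number. We then collect all these powers, together with the mollifier, into a single function $F$ modulo $q$. Proposition \ref{prop:lattice} bounds the sum of $F(n_1\ol{n_2})$ in terms of the $\ell^2$-norm of $F$ and its correlations under fractional linear maps of small height. The reduction to such correlations by amplification, and the resulting exponent $1/8$, are due to Fouvry, Kowalski and Michel \cite{FKM15,FKM14}, who work with trace functions to a prime modulus and use the Kuznetsov formula. We give a proof that only counts lattice points, so it applies to any function and any modulus. Applying Hecke operators directly before the Cauchy--Schwarz inequality is in the spirit of Venkatesh \cite{Ven10}. Our use of $\Re(LM)$ in place of $LM$ amounts to the two-piece mollifier of \cite{MV00}, and the main terms in Theorem \ref{thm:mollified} go back to \cite{IS99,MV00}. We include their short proofs.

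One would like Theorem \ref{thm:prime}, with some positive proportion, in the whole range $\eta<1/4$ in which equidistribution follows from Deligne's bound. We do not prove this. The main loss is the factor $kk'$ in Lemma \ref{lem:prime}, which is the order of magnitude of the relevant Betti number. Our bound for the first moment would itself allow only $\eta<1/8$.

\section{Setup}

Throughout, $q\not\equiv2\pmod4$ is large, and $\eps>0$ is a small number that may change from line to line. Implied constants may depend on $\eps$ and on the fixed parameters in the theorems, but not on $k$, $K$, $R$ or $I$. We use freely that $\varphi^*(q)\gg q^{1-\eps}$, that $|\cF|=\frac12\varphi^*(q)+O(1)$, and that $A^{\omega(q)}\ll q^\eps$ for fixed $A$. By linearity, our estimates for twists remain true when the coefficients are only $O(q^\eps)$.

\subsection{Approximate functional equations}
The functional equation gives $L=\epsilon_\chi\ol L$, and hence
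\begin{equation}\label{eq:square}
L^2=\epsilon_\chi|L|^2 .
\end{equation}
For $j=1,2$ define
\[
V_j(y)=\frac1{2\pi i}\int_{(1)}\cG(s)^jy^{-s}\frac{ds}{s},\qquad
\cG(s)=\pi^{-s/2}\,\frac{\Gamma(\frac14+\frac{\kappa+s}2)}{\Gamma(\frac14+\frac\kappa2)}.
\]
Shifting the contour shows that $V_j(y)=1+O(y^{1/3})$ and $y^aV_j^{(a)}(y)\ll_{a,A}(1+y)^{-A}$. Let $d_1=1$ and let $d_2$ be the divisor function. By \cite[Theorem 5.3]{IK04}, for any $B>0$,
\begin{align}
L^j&=\sum_{n}\frac{d_j(n)\chi(n)}{\sqrt n}V_j\left(\frac{n}{Bq^{j/2}}\right)+\epsilon_\chi^j\sum_{n}\frac{d_j(n)\ol\chi(n)}{\sqrt n}V_j\left(\frac{nB}{q^{j/2}}\right),\label{eq:afe}\\
|L|^2&=2\sum_{n_1,n_2}\frac{\chi(n_1)\ol\chi(n_2)}{\sqrt{n_1n_2}}V_2\left(\frac{n_1n_2}{q}\right).\label{eq:afe2}
\end{align}
Terms in which the argument of $V_j$ exceeds $q^\eps$ are negligible.

\subsection{Hyper-Kloosterman sums}
For $k\ge1$ and $(x,q)=1$ put
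\[
\Kl_k(x;q)=q^{(1-k)/2}\sum_{y_1\cdots y_k\equiv x\ (q)}e\left(\frac{y_1+\dots+y_k}{q}\right),\qquad
\cK_k(x;q)=\frac{q^{(1-k)/2}}{\varphi(q)}\sum_{\chi\text{ primitive}}\tau(\chi)^k\ol\chi(x).
\]
Detecting the parity of $\chi$, we have
\begin{equation}\label{eq:gauss}
\E[\epsilon_\chi^k\ol\chi(x)]=\frac{i^{-\kappa k}\varphi(q)}{\varphi^*(q)\sqrt q}\bigl(\cK_k(x;q)+(-1)^\kappa\cK_k(-x;q)\bigr).
\end{equation}
The twisted multiplicativity of Gauss sums gives
\begin{equation}\label{eq:crt}
\cK_k(x;q)=\prod_{p^n\|q}\cK_k(u_px;p^n),\qquad u_p\equiv(q/p^n)^{-k}\pmod{p^n}.
\end{equation}
If all characters were included in the definition of $\cK_k$, the result would be $\Kl_k$. The Gauss sum of an imprimitive character modulo $p^n$ is $-1$ when $n=1$ and $0$ when $n\ge2$. Therefore
\begin{equation}\label{eq:local}
\cK_k(x;p)=\Kl_k(x;p)+O(1/p),\qquad \cK_k(x;p^n)=\Kl_k(x;p^n)\quad(n\ge2).
\end{equation}

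For primes we quote the following theorem of Deligne; see \cite[Theorems 4.1.1 and 7.4.1, Corollary 4.1.2]{K88}.

\begin{thm}\label{thm:sheaf}
For each prime $p$ and each $k\ge1$ there is a geometrically irreducible lisse sheaf of rank $k$ on $\mathbb G_m/\mathbb F_p$, pure of weight $0$, with trace function $(-1)^{k-1}\Kl_k(x;p)$. Its Swan conductor at $\infty$ is $1$. Its monodromy at $0$ is tame and unipotent, with a single Jordan block. In particular $|\Kl_k(x;p)|\le k$.
\end{thm}

For prime powers we use stationary phase, as in \cite[Section 12.3]{IK04}.

\begin{lem}\label{lem:phase}
Let $n\ge2$ and $j=\lfloor n/2\rfloor$. Let $\Omega\subset\Z_p^D$ be a union of classes modulo $p$. Let $\Phi$ be a quotient of polynomials over $\Z_p$ whose denominator is a unit on $\Omega$, and let $\nu(\xi)$ be the nullity modulo $p$ of its Hessian at $\xi$. Then
\[
\Bigl|\sum_{\xi\in\Omega\bmod p^n}e(\Phi(\xi)/p^n)\Bigr|\le p^{nD/2}\sum_{\substack{\xi\in\Omega\bmod p^j\\ \nabla\Phi(\xi)\equiv0\ (p^j)}}p^{(n-2j)\nu(\xi)/2}.
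\]
\end{lem}

\begin{proof}
Averaging over the shifts $\xi\mapsto\xi+p^{n-j}h$ restricts the sum to $\nabla\Phi(\xi)\equiv0\pmod{p^j}$. This settles the case $n=2j$. If $n=2j+1$, expand $\Phi(\xi+p^jh)$ to second order. The class of $\xi$ modulo $p^j$ contributes $p^{jD}$ times a quadratic exponential sum over $h\in\mathbb F_p^D$, whose associated bilinear form is the Hessian. By differencing, the square of the modulus of that sum is at most $p^{D+\nu(\xi)}$.
\end{proof}

For $k\ge2$, apply this to $\Phi=y_1+\dots+y_{k-1}+x/(y_1\cdots y_{k-1})$. At a critical point, all the $y_i$ are congruent modulo $p^j$ to one solution $y$ of $y^k\equiv x$, and there are at most $2k$ such solutions. The Hessian there is congruent to $y^{-1}(\mathrm{Id}+J)$, where $J$ has all entries $1$. Since $J$ has rank one and $\det(\mathrm{Id}+J)=k$,
\begin{equation}\label{eq:nullity}
\text{this Hessian has nullity at most $1$, and is invertible if $p\nmid k$.}
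\end{equation}
Thus $|\Kl_k(x;p^n)|\le2k^{3/2}$, which is also true for $k=1$. Put $\varrho(k)=|k|$ if $q$ is prime, and $\varrho(k)=|k|^{2\omega(q)}$ otherwise. We have shown that
\begin{equation}\label{eq:pointwise}
\cK_k(x;q)\ll \varrho(k)q^\eps .
\end{equation}

\subsection{Orthogonality}

\begin{lem}\label{lem:orth}
If $R$ is a twist of length $Z\le q^3$, then
\begin{align}
\E[R]&=\sum_m\frac{r(m,m)}m+O(Z^{1/2}q^{-1+\eps}),\label{eq:diag}\\
\E[\epsilon_\chi^kR]&\ll \varrho(k)Z^{1/2}q^{-1/2+\eps}\qquad(k\ne0).\label{eq:triv}
\end{align}
\end{lem}

\begin{proof}
For $(m_1m_2,q)=1$, the sum of $\chi(m_1)\ol\chi(\pm m_2)$ over primitive $\chi$ is $\sum_{w\mid(q,m_1\mp m_2)}\mu(q/w)\varphi(w)$. This equals $\varphi^*(q)$ if $m_1\mp m_2=0$, and it is always at most $(q,m_1\mp m_2)$ in modulus. Consider a dyadic box $m_1\asymp M_1$, $m_2\asymp M_2$. Fixing the shorter variable, we find that the sum of $(q,m_1\mp m_2)$ over $m_1\mp m_2\ne0$ is $O(M_1M_2d_2(q))$. This gives \eqref{eq:diag}. The bound \eqref{eq:triv} follows from \eqref{eq:gauss} and \eqref{eq:pointwise}, after conjugating if $k<0$.
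\end{proof}

\section{Weighted moments}

Here we prove Theorem \ref{thm:weighted}, and then evaluate $\cB(R,k)$ for $|k|\le1$. We call an integer matrix $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ \emph{admissible} if $(\det g,q)=1$ and $g$ is neither diagonal nor antidiagonal. Its \emph{height} is the largest absolute value of an entry. Matrices with determinant prime to $q$ act on $\PP=\PP^1(\Z/q\Z)$ by $gx=(ax+b)/(cx+d)$. Functions on $(\Z/q\Z)^\times$ are extended by zero to $\PP$.

\subsection{Sums over fractions}

\begin{prop}\label{prop:lattice}
Let $F:(\Z/q\Z)^\times\to\C$, write $\|F\|_2^2=\sum_x|F(x)|^2$, and let $(\log q)^2\le P\le q$. Suppose that $\max|F|^2\le\Theta$, and that
\[
\Bigl|\sum_{x\in\PP}F(x)\ol{F(gx)}\Bigr|\le\Theta
\]
for every admissible $g$ of height at most $32P^2$. Then
\[
\sum_{(n_1n_2,q)=1}\frac{F(n_1\ol{n_2})}{\sqrt{n_1n_2}}V_2\left(\frac{n_1n_2}q\right)\ll q^\eps\left(\frac{\|F\|_2^2}{P}+P\Theta\right)^{1/2}.
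\]
\end{prop}

We call $u\in\Z^2$ primitive if its coordinates are coprime. The following count will be used several times.

\begin{lem}\label{lem:count}
Let $Q\ge1$. A rectangle of area $A$ centered at the origin contains $O(1+A/Q)$ primitive vectors with a given image in $\PP^1(\Z/Q\Z)$.
\end{lem}

\begin{proof}
These vectors lie in a lattice of index $Q$, and they come in pairs $\pm u$. Order those with argument in $[0,\pi)$ by their arguments, which are distinct. Two consecutive vectors form with the origin a triangle of area at least $Q/2$. These triangles lie in the rectangle and have disjoint interiors.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lattice}]
For $v\in\Z^2$, put $F[v]=F(v_1\ol{v_2})$ if $(v_1v_2,q)=1$, and $F[v]=0$ otherwise. Extract the greatest common divisor of $n_1$ and $n_2$, and apply a smooth dyadic partition of unity. This costs a power of $\log q$, so it is enough to prove the stated bound for
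\[
S(N_1,N_2)=X^{-1/2}\sum_{v\text{ primitive}}f(v),\qquad f(v)=F[v]\,W\left(\frac{v_1}{N_1},\frac{v_2}{N_2}\right).
\]
Here $N_1,N_2>0$, $X=N_1N_2\le q^{1+\eps}$, and $W$ is supported on $[1/2,2]^2$ with each derivative $O(1)$. By symmetry we assume $N_1\ge N_2$. If $X<P$, then trivially $S(N_1,N_2)\ll(P\Theta)^{1/2}$. So let $X\ge P$.

\smallskip
\emph{Step 1: a Hecke relation.}
Let $\cP$ be the set of primes $\ell\in(P,2P]$ not dividing $q$, so that $|\cP|\gg P/\log P$. For $\ell\in\cP$, write each of the $\ell+1$ sublattices of $\Z^2$ of index $\ell$ as $\gamma\Z^2$, with $\gamma$ chosen in Step 2. Let $\Gamma_\ell$ be the set of these matrices, and let $\Gamma=\bigcup_\ell\Gamma_\ell$. Then $|\Gamma|\ll P^2$.

A primitive $v\in\Z^2$ lies in exactly one sublattice of index $\ell$. Each of the other $\ell$ sublattices meets the line $\R v$ in $\Z\ell v$. Hence
\[
\sum_{\gamma\in\Gamma_\ell}\ \sum_{u\text{ primitive}}f(\gamma u)=\sum_{v\text{ primitive}}\bigl(f(v)+\ell f(\ell v)\bigr).
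\]
Since $F[\ell v]=F[v]$, the right side is $X^{1/2}\bigl(S(N_1,N_2)+S(N_1/\ell,N_2/\ell)\bigr)$. Averaging over $\ell$ gives
\begin{equation}\label{eq:recursion}
|S(N_1,N_2)|\le\max_{\ell\in\cP}|S(N_1/\ell,N_2/\ell)|+\frac{|\Sigma|}{|\cP|X^{1/2}},\qquad \Sigma=\sum_{\gamma\in\Gamma}\ \sum_{u\text{ primitive}}f(\gamma u).
\end{equation}

\smallskip
\emph{Step 2: the choice of bases.}
We choose $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ so that $e_1=(a/N_1,c/N_2)$ and $e_2=(b/N_1,d/N_2)$ form a Lagrange-reduced basis of the lattice they span. Thus $|e_1|\le|e_2|$ are the successive minima, $|e_1\cdot e_2|\le|e_1|^2/2$, and
\[
\ell/X\le|e_1||e_2|\le2\ell/X.
\]
This lattice contains $(\ell/N_1,0)$ and $(0,\ell/N_2)$. So $1/N_1\le|e_1|\le\ell/N_1$ and $|e_2|\le\ell/N_2$, which gives $|a|,|c|,|d|\le\ell$. If $c=0$, reducedness gives $|b|\le|a|/2$. If $c\neq0$, then $|e_1|\ge1/N_2$, so $|e_2|\le2\ell/N_1$ and $|b|\le2\ell$. In both cases $\gamma$ has height at most $4P$.

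\smallskip
\emph{Step 3: separation of variables.}
Divide $\Gamma$ into $O(\log q)$ classes, on each of which $1\le U_1|e_1|<2$ for some number $U_1$. Fix a class, and put $U_2=X/(PU_1)$. The matrix with columns $U_1e_1$, $U_2e_2$ has bounded entries, and so does its inverse. Therefore the functions
\[
W_\gamma(z_1,z_2)=W(z_1U_1e_1+z_2U_2e_2)
\]
are supported in a fixed square and satisfy $\widehat{W_\gamma}(\xi)\ll(1+|\xi|)^{-3}$. Moreover $f(\gamma u)=F[\gamma u]W_\gamma(u_1/U_1,u_2/U_2)$. By Fourier inversion, the contribution of the class to $\Sigma$ is
\[
\ll\sup_{|c_\gamma|\le1}\ \sum_{u\in\cU}\Bigl|\sum_{\gamma\in\Gamma}c_\gamma F[\gamma u]\Bigr|,
\]
where $\cU$ is the set of primitive vectors in a centered rectangle of area $O(X/P)$. By Lemma \ref{lem:count}, $|\cU|\ll X/P$, and each point of $\PP$ is the image of $O(q^\eps)$ elements of $\cU$. The Cauchy--Schwarz inequality now gives
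\begin{equation}\label{eq:cs}
|\Sigma|^2\ll q^\eps\frac XP\sum_{\gamma,\gamma'\in\Gamma}\Bigl|\sum_{x\in\PP}F(\gamma x)\ol{F(\gamma'x)}\Bigr|.
\end{equation}

\smallskip
\emph{Step 4: counting pairs.}
The inner sum in \eqref{eq:cs} equals $\sum_xF(x)\ol{F(gx)}$, where $g=(\det\gamma)\gamma'\gamma^{-1}$ has height at most $32P^2$. If $g$ is admissible, we bound it by $\Theta$. Otherwise we bound it by $\|F\|_2^2$, and we claim that this happens for $O(P^2)$ pairs.

For such a pair, the rows of $\gamma'$ are rational multiples of the rows of $\gamma$, in some order. Suppose both rows of $\gamma$ are primitive. Then the multipliers are integers. They equal $\pm1$, because $|\det\gamma|$ and $|\det\gamma'|$ are both prime. So there are at most $8$ choices of $\gamma'$ for each $\gamma$. The same holds with $\gamma$ and $\gamma'$ exchanged. Finally, if $\gamma\in\Gamma_\ell$ has an imprimitive row, then $\gamma\Z^2$ is $\ell\Z\times\Z$ or $\Z\times\ell\Z$. There are at most $4|\cP|^2$ pairs of such matrices. This proves the claim.

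Hence $|\Sigma|^2\ll q^\eps(X/P)(P^2\|F\|_2^2+P^4\Theta)$, and the last term in the inequality \eqref{eq:recursion} is $\ll q^\eps(\|F\|_2^2/P+P\Theta)^{1/2}$. Each use of \eqref{eq:recursion} divides $X$ by at least $P^2$ and leaves $W$ unchanged. After $O(\log q)$ steps we reach the case $X<P$.
\end{proof}

\subsection{Correlations of hyper-Kloosterman sums}
We first treat prime moduli. The argument is standard (compare \cite{FKM15}), but we need the dependence on the ranks.

\begin{lem}\label{lem:prime}
Let $k,k'\ge2$ and $t,t'\in\mathbb F_p^\times$. If $g\in\mathrm{GL}_2(\mathbb F_p)$ is neither diagonal nor antidiagonal, then
\[
\sum_x\cK_k(tx;p)\ol{\cK_{k'}(t'gx;p)}\ll kk'\sqrt p ,
\]
with an absolute implied constant.
\end{lem}

\begin{proof}
By \eqref{eq:local} we may replace $\cK$ by $\Kl$. Let $U$ be the complement in $\PP^1$ of $\{0,\infty\}\cup g^{-1}\{0,\infty\}$. Pull back the sheaves of Theorem \ref{thm:sheaf}, of ranks $k$ and $k'$, by $x\mapsto tx$ and $x\mapsto t'gx$. This gives geometrically irreducible lisse sheaves $\mathcal S$ and $\mathcal S'$ on $U$. As $k,k'\ge2$, they are ramified exactly at $\{0,\infty\}$ and at $g^{-1}\{0,\infty\}$, respectively. These two sets differ, so the sheaves are not geometrically isomorphic.

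It follows that $\mathcal S\otimes\mathcal S'^\vee$ has $H^0_c=H^2_c=0$. Its Swan conductors add up to at most $k+k'$, and $U$ omits at most four points. The Euler--Poincar\'e formula \cite[Section 2.3]{K88} gives $\dim H^1_c\le2kk'+k+k'$. By Deligne's theorem \cite{Del80}, the Frobenius eigenvalues on $H^1_c$ have modulus at most $\sqrt p$. The trace formula completes the proof.
\end{proof}

For prime powers, degenerate critical points can prevent square-root cancellation. We show that it holds on average over $t/t'$, and that there is always some saving.

\begin{lem}\label{lem:general}
Let $k\ge2$, and let $g$ be admissible of height at most $H$. Let $Q$ be the largest integer with $Q^2\mid q$. There is a function $\psi\ge0$ on $(\Z/Q\Z)^\times$ such that
\[
\Bigl|\sum_{x\in\PP}\cK_k(tx;q)\ol{\cK_k(t'gx;q)}\Bigr|\le\sqrt q\,\psi(t/t')
\]
for all units $t,t'$ modulo $q$, and
\[
\sum_s\psi(s)\ll q^\eps k^{11\omega(q)}H^6Q,\qquad \max\psi\ll k^{11\omega(q)}H^6q^{9/20+\eps}.
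\]
\end{lem}

\begin{proof}
At least three entries of $g$ are nonzero, so $G=k(k^2-1)\gcd(ac,bd)$ satisfies $1\le G\le k^3H^2$. Let $G_p$ be the largest power of $p$ dividing $G$. By \eqref{eq:crt}, the sum is a product of sums of the same form to the moduli $p^n\|q$, with the same ratio $t/t'$. Put $j=\lfloor n/2\rfloor$. It suffices to bound each local sum by $p^{n/2}\psi_p(t/t')$, where $\psi_p$ is a function modulo $p^j$ with
\begin{equation}\label{eq:goal}
\sum_{s\bmod p^j}\psi_p(s)\ll k^2G_p^3p^j,\qquad\max\psi_p\ll k^2G_p^3p^{9n/20},
\end{equation}
the implied constants being absolute.

If $n=1$, we take $\psi_p$ to be a constant multiple of $k^2G_p$. This is justified by Lemma \ref{lem:prime} if $p\nmid G$, and by the trivial bound if $p\mid G$. From now on let $n\ge2$, and let $x$ range over values for which $x(ax+b)(cx+d)$ is a $p$-adic unit. Define
\[
\rho(x)=\frac{gx}{x}\left(\frac{x\,(gx)'}{gx}\right)^k=\frac{(\det g)^kx^{k-1}}{(ax+b)^{k-1}(cx+d)^{k+1}},
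\]
where $(gx)'$ is the derivative in $x$. A computation gives
\begin{equation}\label{eq:logder}
\frac{\rho'(x)}{\rho(x)}=\frac{\Psi(x)}{x(ax+b)(cx+d)},\qquad\Psi(x)=-(k+1)acx^2-2bcx+(k-1)bd .
\end{equation}
The greatest common divisor of the coefficients of $\Psi$ divides $G$.

\smallskip
\emph{Critical points.}
Open both Kloosterman sums. The local sum becomes $p^{-n(k-1)}\sum e(\Phi/p^n)$ in $2k-1$ variables, with
\[
\Phi=y_1+\dots+y_{k-1}+\frac{tx}{y_1\cdots y_{k-1}}-z_1-\dots-z_{k-1}-\frac{t'gx}{z_1\cdots z_{k-1}}.
\]
At a critical point modulo $p^j$ we have $y_i\equiv y$ and $z_i\equiv z$ for all $i$, where
\[
y^k\equiv tx,\qquad z^k\equiv t'gx,\qquad \frac yz\equiv\frac{x\,(gx)'}{gx}\pmod{p^j}.
\]
These congruences force $\rho(x)\equiv t/t'\pmod{p^j}$. Each such $x$ gives at most $2k$ pairs $(y,z)$.

By \eqref{eq:nullity}, the block of the Hessian in the variables $y_i,z_i$ has rank at least $2k-4$ modulo $p$. So the full Hessian has nullity at most $3$. If $p\nmid k$, the block is invertible. Hensel's lemma then lifts $y,z$ to branches $y(x)=(tx)^{1/k}$ and $z(x)=(t'gx)^{1/k}$. The Schur complement of the block is, modulo $p$, the second derivative of the critical value $ky(x)-kz(x)$. The first derivative of this function is
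\[
\frac{y(x)}x\bigl(1-v(x)\bigr),\qquad\text{where}\quad v(x)=\frac{z(x)}{y(x)}\cdot\frac{x\,(gx)'}{gx},\quad v(x)^k=\frac{t'}{t}\rho(x).
\]
At the critical point $v\equiv1$, so the second derivative is $-y\rho'/(kx\rho)$ modulo $p$. Thus for $p\nmid k$ the nullity is $1$ if $p\mid\Psi(x)$, and $0$ otherwise. For $p\mid k$ we have $p\le G_p$. In all cases, Lemma \ref{lem:phase} allows us to take
\[
\psi_p(s)=2kG_p^{3/2}\sum_{\substack{x\bmod p^j\\ \rho(x)\equiv s\ (p^j)}}(p,\Psi(x))^{(n-2j)/2}.
\]

\smallskip
\emph{The mean of $\psi_p$.}
If $p\nmid G$, then $\Psi$ has at most two roots modulo $p$. If $p\mid G$, then $(p,\Psi(x))\le G_p$. In either case the first bound in \eqref{eq:goal} follows.

\smallskip
\emph{The maximum of $\psi_p$.}
Let $\vartheta$ be the measure of the set of $x\in\Z_p$ with $\rho(x)\equiv s\pmod{p^j}$. Then $\psi_p(s)\le2kG_p^{3/2}p^{n/2}\vartheta$. If $p\nmid G$, then \eqref{eq:logder} shows that $\rho$ is nonconstant modulo $p$. Its degree is at most $2k$, so $\vartheta\le2k/p$. Hence $\vartheta\le2kG_p/p$ for every $p$, which is enough when $n\le20$.

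For $n>20$, put $l=\lfloor j/3\rfloor$, so that $l\ge(n-5)/6\ge n/10$. Consider a polynomial of degree at most two over $\Z_p$ with a unit coefficient. It is divisible by $p^m$ on a set of measure at most $2p^{-m/2}$. (If the coefficient of $x^2$ is a unit, factor the polynomial over $\ol{\mathbb Q}_p$; otherwise use Hensel's lemma.) So the $x$ with $p^l\mid\Psi(x)$ have measure at most $2G_pp^{-l/2}$.

Any other solution $x$ has $v_p(\rho'(x))<l$. If $p^l\mid h$, then $\rho(x+h)-\rho(x)\in\rho'(x)h+h^2\Z_p$ has valuation $v_p(\rho'(x)h)$. Therefore the solutions congruent to $x$ modulo $p^l$ are congruent to $x$ modulo $p^{j-l}$. These solutions have total measure at most $p^l\cdot p^{l-j}\le p^{-l}$. Altogether $\vartheta\ll G_pp^{-n/20}$, which proves the second bound in \eqref{eq:goal}.
\end{proof}

\subsection{Weighted second moments}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
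Since $\cB(R,-k)=\ol{\cB(\ol R,k)}$, we need only treat $k\ge2$. Let $w(\chi)=\sum_{k\ge2}c_k\epsilon_\chi^k$ be a finite sum with $\sum|c_k|^2=1$, and put
\[
F(x)=\sqrt q\ \E[wR\,\ol\chi(x)].
\]
Parseval's identity gives $\|F\|_2^2\ll q^{1+\eps}\E[|wR|^2]$. By \eqref{eq:afe2} and Proposition \ref{prop:lattice},
\begin{equation}\label{eq:master}
\Bigl|\sum_kc_k\cB(R,k)\Bigr|^2\ll q^\eps\left(\frac{\E[|wR|^2]}{P}+\frac{P\Theta}q\right)
\end{equation}
whenever $P$ and $\Theta$ satisfy the hypotheses of that proposition. By \eqref{eq:gauss},
\begin{equation}\label{eq:F}
F(x)=\frac{\varphi(q)}{\varphi^*(q)}\sum_kc_ki^{-\kappa k}\sum_\pm(\pm1)^\kappa\sum_{m_1,m_2}\frac{r(m_1,m_2)}{\sqrt{m_1m_2}}\,\cK_k(\pm\ol{m_1}m_2x;q).
\end{equation}
Note that $|R|^2$ is a twist of length $Z^2\le q$ with coefficients $O(q^\eps)$. So $\E[|R|^2]\ll q^\eps$ by \eqref{eq:diag}.

\smallskip
(i) Let the $c_k$ be supported on $2\le k\le K$. Expanding $|w|^2$ and using \eqref{eq:triv}, we get
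\[
\E[|wR|^2]\ll q^\eps(1+K^2Zq^{-1/2})\ll q^\eps .
\]
Choose $P=(\log q)^2(\sqrt q/(K^3Z))^{1/2}$. Then $32P^2<q$, so an admissible matrix of height at most $32P^2$ is neither diagonal nor antidiagonal modulo $q$. We have $\sum k|c_k|\le K^{3/2}$ and $\sum_{m_1m_2\le Z}(m_1m_2)^{-1/2}\ll Z^{1/2}q^\eps$. Hence \eqref{eq:F}, \eqref{eq:pointwise} and Lemma \ref{lem:prime} allow us to take $\Theta\ll K^3Zq^{1/2+\eps}$. The right side of \eqref{eq:master} is then $\ll q^\eps(K^3Z/\sqrt q)^{1/2}$. Taking the supremum over $(c_k)$ proves (i).

\smallskip
(ii) Take $w=\epsilon_\chi^k$ and $P=q^{\sigma/14}$. Let $g$ be admissible of height at most $32P^2$. Insert \eqref{eq:F} into the correlation sum, with variables $m_1,m_2$ and $m_1',m_2'$, and put $s_1=m_2m_1'$, $s_2=m_1m_2'$. Lemma \ref{lem:general} gives
\[
\sum_{x}F(x)\ol{F(gx)}\ll q^{1/2+\eps}\sum_\pm\sum_{\substack{s_1s_2\le Z^2\\(s_1s_2,q)=1}}\frac{\psi(\pm s_1\ol{s_2})}{\sqrt{s_1s_2}}.
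\]
At the cost of a power of $\log q$, we may restrict to coprime $s_1,s_2$ in a dyadic box with $s_1s_2\asymp A\le Z^2$. By Lemma \ref{lem:count}, each value of $s_1\ol{s_2}$ modulo $Q$ then occurs $O(1+A/Q)$ times. Using both bounds for $\psi$, we find that the box contributes at most $q^\eps k^{11\omega(q)}P^{12}$ times a constant multiple of
\[
\min\left(A^{1/2}q^{9/20},\ A^{1/2}+QA^{-1/2}\right)\le Z+(Qq^{9/20})^{1/2}\le Z+q^{19/40}\le2q^{1/2-\sigma}.
\]
Also $\max|F|^2\ll k^{4\omega(q)}Zq^\eps$ by \eqref{eq:pointwise}. So we may take $\Theta\ll k^{11\omega(q)}P^{12}q^{1-\sigma+\eps}$. Now \eqref{eq:master} gives $|\cB(R,k)|^2\ll k^{11\omega(q)}q^{-\sigma/14+\eps}$, which proves (ii).
\end{proof}

\subsection{The cases $k=0$ and $k=\pm1$}
These moments have main terms. The case $k=-1$ follows from $k=1$ by conjugation.

\begin{prop}\label{prop:low}
There is a number $c_q\ll\log\log q$ such that, for every twist $R$ of length $Z\le\sqrt q$,
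\begin{align}
\cB(R,0)&=\frac{\varphi(q)}q\sum_{m_1,m_2}\frac{r(m_1,m_2)}{[m_1,m_2]}\left(\log\frac{q\,(m_1,m_2)^2}{m_1m_2}+c_q\right)+O(q^{-1/6+\eps}),\label{eq:k0}\\
\cB(R,1)&=\sum_{m,n}\frac{r(m,mn)d_2(n)}{mn}+O(Z^{1/2}q^{-1/4+\eps}).\label{eq:k1}
\end{align}
\end{prop}

\begin{proof}
Apply \eqref{eq:afe2} and \eqref{eq:diag}. Up to an error $O(q^{-1/4+\eps})$, only the terms with $m_1n_1=m_2n_2$ remain in $\cB(R,0)$. They contribute
\[
\sum_{m_1,m_2}\frac{r(m_1,m_2)}{[m_1,m_2]}\cdot\frac{2}{2\pi i}\int_{(1)}\cG(s)^2\left(\frac{q\,(m_1,m_2)^2}{m_1m_2}\right)^s\zeta(1+2s)\prod_{p\mid q}(1-p^{-1-2s})\frac{ds}s .
\]
Move the line to $\Re s=-1/3$. The double pole at $0$ gives \eqref{eq:k0}, with $c_q=2\sum_{p\mid q}\frac{\log p}{p-1}+O(1)$.

By \eqref{eq:square}, $\cB(R,1)=\E[RL^2]$. Use \eqref{eq:afe} with $j=2$ and $B=\sqrt q$. The product of $R$ and the first sum has length $Zq^{3/2+\eps}$, and \eqref{eq:diag} applies to it. On its diagonal we have $n\le Z$, so $V_2=1+O(q^{-1/3})$. The product of $R$ and the second sum has length $Zq^{1/2+\eps}$, and \eqref{eq:triv} applies to it with $k=2$. This gives \eqref{eq:k1}.
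\end{proof}

\section{Mollified moments}

We now prove Theorem \ref{thm:mollified}. The diagonal terms are given by the following proposition, which is proved in Appendix \ref{sec:appendix}.

\begin{prop}\label{prop:arith}
Let $\xi=\sum_my_m/m$ and $\xi'=\sum_m(y_m\log m)/m$. Then $\xi\ll(\log q)^{-1+\eps}$ and $\xi'\ll(\log q)^\eps$. Moreover,
\begin{gather}
\sum_{m_1,m_2}\frac{y_{m_1}y_{m_2}d_2(m_1m_2)}{m_1m_2}=o(1),\label{eq:arith1}\\
\frac{\varphi(q)}q\sum_{m_1,m_2}\frac{y_{m_1}y_{m_2}}{[m_1,m_2]}\left(\log\frac{q\,(m_1,m_2)^2}{m_1m_2}+c_q\right)=1+\frac1\alpha+o(1).\label{eq:arith2}
\end{gather}
\end{prop}

\subsection{Mollified first moments}
By \eqref{eq:afe} with $j=B=1$, we may write $LM=R_1+\epsilon_\chi R_2$ up to a negligible error. Here $R_1,R_2$ are twists of length $Tq^{1/2+\eps}$ with coefficients $O(q^\eps)$. Lemma \ref{lem:orth} gives
\[
\E[LM]=V_1(q^{-1/2})+o(1)=1+o(1),\qquad
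\E[\epsilon_\chi^{-1}LM]=\sum_m\frac{y_m}mV_1\left(\frac m{\sqrt q}\right)+o(1)=\xi+o(1)=o(1).
\]
It also gives $\E[|M|^2]=\sum_my_m^2/m+o(1)\le\log q$, and
\[
\E[\epsilon_\chi^k\cX]\ll \varrho(k)T^{1/2}q^{-1/4+\eps}
\]
for $\cX=LM$ with $k\ne0,-1$, and for $\cX\in\{1,|M|^2\}$ with $k\neq0$. In cases (a), (b), (c) of Theorem \ref{thm:mollified}, the total contribution of these $k$ is respectively
\[
\ll q^{2\beta+\alpha/2-1/4+\eps},\qquad\ll q^{3\beta+\alpha/2-1/4+\eps},\qquad\ll q^{3\beta+\alpha-1/2+\eps}.
\]
Each is $o(1)$ in its case. This proves the theorem for $\cX=1$, $|M|^2$ and $LM$.

\subsection{Mollified second moments}
Both $|M|^2$ and $M^2$ are twists of length $Z=q^{2\alpha}$ with coefficients $O(q^\eps)$. By \eqref{eq:square},
\[
\E[\epsilon_\chi^k|LM|^2]=\cB(|M|^2,k),\qquad\E[\epsilon_\chi^k(LM)^2]=\cB(M^2,k+1).
\]
We first evaluate $\cB(R,k)$ for these two twists and $|k|\le1$. The errors in Proposition \ref{prop:low} are $o(1)$, because $\alpha<1/4$. From \eqref{eq:k0} and Proposition \ref{prop:arith} we get
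\[
\cB(|M|^2,0)=1+\frac1\alpha+o(1),\qquad
\cB(M^2,0)=\frac{\varphi(q)}q\bigl((\log q+c_q)\xi^2-2\xi\xi'\bigr)+o(1)=o(1).
\]
For $R=M^2$, only $m=n=1$ contributes to \eqref{eq:k1}, so $\cB(M^2,1)=1+o(1)$. For $R=\ol M^2$, the main term of \eqref{eq:k1} is the sum in \eqref{eq:arith1}, so $\cB(M^2,-1)=o(1)$. Finally, the identities $\mu*d_2=1$ and $(\mu\log)*d_2=-\log$ show that $(y*d_2)(m)=1+\log m/\log T$ for $m\le T$ prime to $q$. Hence
\[
\cB(|M|^2,\pm1)=\sum_m\frac{y_m\,(y*d_2)(m)}m+o(1)=\xi+\frac{\xi'}{\log T}+o(1)=o(1).
\]

It remains to bound $\sum_{2\le|k|\le K+1}|\cB(R,k)|^\nu$ for $R=|M|^2$ and $R=M^2$. In case (c), Theorem \ref{thm:weighted}(i) gives the bound $q^{(3\beta+2\alpha-1/2)/2+\eps}$. In case (a), the same estimate and the Cauchy--Schwarz inequality give
\[
K^{1/2}\left(\frac{K^3Z}{\sqrt q}\right)^{1/4}q^\eps\le q^{(5\beta+2\alpha-1/2)/4+\eps}.
\]
In case (b), Theorem \ref{thm:weighted}(ii) with $\sigma=\min(\frac12-2\alpha,\frac1{40})$ gives
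\[
(2K)^{7\omega(q)}q^{-\sigma/28+\eps}\ll q^{7\beta-\sigma/28+\eps}.
\]
In each case the exponent is negative for small $\eps$. This completes the proof of Theorem \ref{thm:mollified}.

\section{Non-Vanishing}

Fix $0<\alpha<1/4$, put $\lambda=2\alpha/(1+2\alpha)$, and define
\[
Y(\chi)=\bigl(1-\lambda\Re(LM)\bigr)^2+\delta\left(1+\frac{|M|^2}{\log q}\right).
\]
Clearly $Y\ge0$. If $|L|\le\delta(\log q)^{-1/2}$, then the first term is at least $1-2\delta|M|(\log q)^{-1/2}$, and so $Y\ge1$. Since $2(\Re(LM))^2=|LM|^2+\Re((LM)^2)$, the function $Y$ is a linear combination, with bounded coefficients, of the five functions $\cX$ in Theorem \ref{thm:mollified} and their conjugates. That theorem gives
\begin{equation}\label{eq:meanY}
\E[Y]\le1-2\lambda+\lambda^2\left(1+\frac1{2\alpha}\right)+2\delta+o(1)=1-\lambda+2\delta+o(1).
\end{equation}

We detect the arc with Selberg's polynomials \cite[Chapter 1]{Mon94}. For each integer $K\ge1$ there are real trigonometric polynomials $f^\pm$ of degree at most $K$ with
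\[
f^-\le\mathbf 1_I\le f^+,\qquad\widehat{f^\pm}(0)=|I|\pm\frac1{K+1}.
\]
It follows that $|\widehat{f^\pm}(k)|\le|I|+1/(K+1)$ for all $k$. Suppose that $K|I|\to\infty$. By the two properties of $Y$ and \eqref{eq:meanY}, for every $x\in\R/\Z$ we have
\begin{equation}\label{eq:final}
\frac{2N(q,I+x,\delta)}{\varphi^*(q)}\ge\E\bigl[f^-(\theta_\chi-x)-f^+(\theta_\chi-x)Y\bigr]\ge|I|\bigl(\lambda-2\delta-o(1)\bigr)+\Delta(x),
\end{equation}
where
\[
\Delta(x)=\sum_{1\le|k|\le K}\left(\widehat{f^-}(k)\,\E[\epsilon_\chi^k]-\widehat{f^+}(k)\,\E[\epsilon_\chi^kY]\right)e(-kx).
\]
In cases (a) and (b) of Theorem \ref{thm:mollified}, we have $\Delta(x)=o(|I|)$ uniformly in $x$ and $I$. In case (c), Parseval's identity gives $\int_0^1|\Delta(x)|^2dx=o(|I|^2)$.

\begin{proof}[Proof of Theorem \ref{thm:prime}]
As $2\alpha$ increases to $\frac12-5\eta$, the number $\lambda$ tends to $\frac{1-10\eta}{3-10\eta}$. Choose $\alpha>0$ with $2\alpha<\frac12-5\eta$ so that $\lambda$ is within $\delta/2$ of this limit. Then choose $\beta>\eta$ with $5\beta+2\alpha<\frac12$, and put $K=\lfloor q^\beta\rfloor$. We have $K|I|\to\infty$, and case (a) applies. The theorem follows from \eqref{eq:final} with $x=0$.
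\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Choose $\alpha<1/4$ with $\lambda>\frac13-\frac\delta2$, and choose $\beta$ as in case (b). Put $\eta=\beta/2$ and $K=\lfloor q^{\beta/\omega(q)}\rfloor$. Then $(K+1)|I|\ge q^{\eta/\omega(q)}\to\infty$, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:almost}]
Choose $\alpha>0$ and $\beta>\eta$ with $3\beta+2\alpha<\frac12$ and $\lambda>\frac{1-6\eta}{3-6\eta}-\frac\delta2$. Put $K=\lfloor q^\beta\rfloor$. By case (c) and Chebyshev's inequality, $|\Delta(x)|\le\delta|I|/4$ outside a set of measure $o(1)$. Now apply \eqref{eq:final}.
\end{proof}

For each of these three choices of $K$, the bound \eqref{eq:triv} gives $\sum_{1\le|k|\le K}|\E[\epsilon_\chi^k]|=o(1)$. Hence $\E[f^\pm(\theta_\chi-x)]=(1+o(1))|I|$, which is the count asserted in Remark \ref{rmk:count}.

\appendix

\section{Evaluation of the arithmetic sums}\label{sec:appendix}

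We write $\cL$ for a power of $\log\log q$ with an absolute exponent, which may change from line to line. The following estimates are classical; we need them uniformly in the coprimality condition.

\begin{lem}\label{lem:mobius}
Let $1\le x\le q$, and let $1\le w\le q^2$ be an integer. With $m$ running over the integers $m\le x$ prime to $w$,
\begin{gather*}
\sum_m\frac{\mu(m)}m\log\frac xm=\frac w{\varphi(w)}+O\left(\frac{\cL}{\log^22x}\right),\qquad
\sum_m\frac{\mu(m)}m\log^2\frac xm=\frac{2w}{\varphi(w)}\log x+O(\cL),\\
\sum_m\frac{\mu(m)d_2(m)}m\log\frac xm\ll\cL,\qquad
\sum_m\frac{\mu^2(m)}{\varphi(m)}=\frac{\varphi(w)}w\log x+O(\cL).
\end{gather*}
\end{lem}

\begin{proof}
The first three sums equal
\[
\frac{a!}{2\pi i}\int_{(1)}\frac{H_\nu(s)}{\zeta(1+s)^\nu}\frac{x^s}{s^{a+1}}\,ds,\qquad
H_\nu(s)=\prod_{p\mid w}(1-p^{-1-s})^{-\nu}\prod_{p\nmid w}\frac{1-\nu p^{-1-s}}{(1-p^{-1-s})^{\nu}},
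\]
with $(\nu,a)=(1,1)$, $(1,2)$ and $(2,1)$. In the half-plane $\Re s\ge-1/\log\log q$ we have $\sum_{p\mid w}|p^{-1-s}|\ll\log\log\log q$, as one sees by splitting at $p=\log^2q$. So $H_\nu$ is holomorphic and $O(\cL)$ there.

Move the contour to $\Re s=-c/(\log\log q\cdot\log(|t|+3))$, where $t$ is the imaginary part of $s$ and $c>0$ is small. On this contour,
\[
\frac1{\zeta(1+s)}\ll\log(|t|+3),\qquad \frac1{|s|}\ll\frac{\cL}{1+|t|},\qquad |x^s|\ll\frac{\cL\log^2(|t|+3)}{\log^22x}.
\]
The new integral is therefore $O(\cL/\log^22x)$. The residues at $0$ are $H_1(0)=w/\varphi(w)$, then $2H_1(0)\log x+O(\cL)$, and then $0$.

For the last sum, write $\mathbf 1_{(m,w)=1}\mu^2(m)/\varphi(m)=\sum_{hn=m}f(h)/n$. The function $f$ is multiplicative. It has $f(p)=-1/p$ for $p\mid w$, and $f(p)=-f(p^2)=1/(p(p-1))$ for $p\nmid w$, and it vanishes on all other prime powers. Thus $\sum f(h)=\varphi(w)/w$ and $\sum|f(h)|\log2h\ll\cL$. The claim follows because $\sum_{n\le x/h}1/n=\log x+O(\log2h)$ for every $h\geq1$.
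\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:arith}]
Let $h$ run over the squarefree integers $h\le T$ prime to $q$. Lemma \ref{lem:mobius} with $x=T/h$ and $w=hq$ gives
\begin{align*}
\xi_h&:=\sum_{h\mid m}\frac{y_m}m=\frac{\mu(h)}{\log T}\left(\frac{q}{\varphi(q)\varphi(h)}+O\left(\frac{\cL}{h\log^2(2T/h)}\right)\right),\\
\xi_h'&:=\sum_{h\mid m}\frac{y_m}m\log\frac mh=-\frac{\mu(h)}{\log T}\left(\frac{q\log(T/h)}{\varphi(q)\varphi(h)}+O\left(\frac\cL h\right)\right).
\end{align*}
Taking $h=1$ gives the bounds for $\xi$ and $\xi'$. Next, $d_2(m_1m_2)=\sum_{h\mid(m_1,m_2)}\mu(h)d_2(m_1/h)d_2(m_2/h)$. So the sum in \eqref{eq:arith1} is
\[
\sum_h\mu(h)\Bigl(\sum_{h\mid m}\frac{y_md_2(m/h)}m\Bigr)^2\ll\sum_h\frac{\cL}{h^2\log^2T}=o(1).
\]

For squarefree $n$ we have
\[
n=\sum_{h\mid n}\varphi(h),\qquad n\log n=\sum_{h\mid n}\varphi(h)\Bigl(\log h+\sum_{p\mid h}\frac{\log p}{p-1}\Bigr).
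\]
Applying these with $n=(m_1,m_2)$, we see that the double sum in \eqref{eq:arith2} equals
\[
\sum_h\varphi(h)\Bigl(\bigl(\log q+O(\cL)\bigr)\xi_h^2-2\xi_h\xi_h'\Bigr).
\]
The last estimate of Lemma \ref{lem:mobius}, together with partial summation, gives
\[
\sum_h\varphi(h)\xi_h^2=\frac{q}{\varphi(q)\log T}+O\left(\frac{\cL}{\log^2T}\right),\qquad
\sum_h\varphi(h)\xi_h\xi_h'=-\frac q{2\varphi(q)}+O\left(\frac{\cL}{\log T}\right).
\]
Since $\log T=\alpha\log q$, this proves \eqref{eq:arith2}.
\end{proof}

\end{document}
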